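# An elementary proof of the excluded-minor theorem for flattening graphs into normed planes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dewar, Kastis, Kitson and Sims characterised the graphs whose edge lengths in an infinite-dimensional normed space $Y$ can always be reproduced in a given normed plane. We give a short, self-contained proof, using only the intermediate value theorem, finite-dimensional compactness and Menger's theorem. It also gives more: the characterisation holds whenever $\dim Y\ge3$.

## 1. Introduction

Graphs are finite and simple, and normed spaces are real. A graph $G=(V,E)$ is *$(X,Y)$-flattenable* if for every map $q:V\to Y$ there is a map $p:V\to X$ with
$$\|p_s-p_t\|_X=\|q_s-q_t\|_Y\qquad\text{for all }st\in E.$$

The wheel $W_n$ is an $n$-cycle (the rim) with one further vertex (the hub) joined to every rim vertex. Thus $W_3=K_4$. Let $D$ be the graph on $\{a,b,c,d,e,f\}$ whose edges are $cd$, $ef$ and all eight edges between $\{a,b\}$ and $\{c,d,e,f\}$. It is usually written $K_4+_eK_4$. We write $\cong$ for isometric isomorphism.

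**Theorem.** *Let $X$ be a normed plane and let $Y$ be a normed space with $3\le\dim Y\le\infty$.*

1. *If $X\not\cong\ell_\infty^2$, a graph is $(X,Y)$-flattenable if and only if it has no $K_4$ minor.*
2. *If $X\cong\ell_\infty^2$, a graph is $(X,Y)$-flattenable if and only if it has no $W_4$ minor and no $D$ minor.*

### Previous results

Belk and Connelly [1] proved the case $(X,Y)=(\ell_2^2,\ell_2)$. Fiorini, Huynh, Joret and Varvitsiotis [5] proved the cases $(\ell_\infty^2,\ell_\infty)$ and $(\ell_1^2,\ell_1)$. Dewar, Kastis, Kitson and Sims [2, Theorem 6.1] proved the theorem for all infinite-dimensional $Y$, and they obtained part 1 for $\dim Y\ge3$. Theirs is the only earlier proof of the general statement that I know. It rests on:

- Petty's theorems on equilateral sets in dimensions two and three [7];
- Shkarin's Dvoretzky-type theorem that a Euclidean simplex embeds isometrically in every normed space of large enough dimension [8];
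- the main theorem of [5], together with the case analyses there showing that two specific weightings of $W_4$ and $D$ cannot be realised in $\ell_\infty^2$;
- Euclidean completions of those two weightings, found by semidefinite programming and checked by computer.

### What is new

The proof below assumes none of these results. The new part is the proof of necessity in Section 3. We derive all three obstructions from one observation: a large sphere in $Y$ is almost flat near a suitable point. The obstructions are built directly in any three-dimensional subspace of $Y$, without passing through Hilbert space.

This also extends part 2 from $\dim Y=\infty$ to $\dim Y\ge3$, which appears to be new. The bound $3$ cannot be lowered, since every graph is $(X,X)$-flattenable.

Two ideas in Section 3 are borrowed. Wheels with long equal spokes appear in [5]. Our argument for $D$ exhibits disjoint edges that need different coordinates, in the spirit of the certificates of Fiorini, Huynh, Joret and Muller [4] for general metrics.

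Sufficiency is known. Section 4 proves it in full, for both parts at once, following the reduction strategy of [5].

## 2. Three standard facts

**(F1) Minors.** *Every minor of an $(X,Y)$-flattenable graph is $(X,Y)$-flattenable.*

This is clear for deletions. A placement of $G/st$ is a placement of $G$ in which the edge $st$ has length zero, and flattening preserves that length.

**(F2) Triangles.** *Let $p,q$ be points of a normed plane at distance $t$, and let $r,s\ge0$ satisfy $|t-r|\le s\le t+r$. Then some point is at distance $r$ from $p$ and $s$ from $q$.*

Indeed, the circle of radius $r$ about $p$ is connected, and it contains points at distances $|t-r|$ and $t+r$ from $q$.

**(F3) Squares.** *A normed plane containing unit vectors $v,w$ with $\|v+w\|=\|v-w\|=2$ is isometrically isomorphic to $\ell_\infty^2$.*

For $s\ge t\ge0$ we have
$$s+t\ge\|sv\pm tw\|\ge s\|v\pm w\|-(s-t)=s+t.$$
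By symmetry, $\|sv+tw\|=|s|+|t|=\max(|s+t|,|s-t|)$ for all real $s,t$.

## 3. Necessity

Throughout this section $\dim Y\ge3$.

**Lemma 1.** *There are a unit vector $u\in Y$ and a two-dimensional subspace $P\subset Y$ such that, for every $z\in P$,*
$$\|Ru+z\|-R\to0\qquad\text{as }R\to\infty.$$

*Proof.* Put a Euclidean norm $|\cdot|$ on a three-dimensional subspace of $Y$. By compactness we can scale it so that $\|\cdot\|\le|\cdot|$, with equality at some unit vector $u$. Let $P$ be the orthogonal complement of $u$ in this subspace. For $z\in P$, both numbers $\|Ru\pm z\|$ are at most $\sqrt{R^2+|z|^2}=R+o(1)$, and their sum is at least $2R$. ∎

Fix $u$ and $P$.

**Lemma 2.** *Suppose that $W_n$ is $(X,Y)$-flattenable, and let $z_1,\dots,z_n\in P$. Then for each large $R$ there are points $p_1,\dots,p_n\in X$ of norm $R$ such that, with indices modulo $n$,*
$$\|p_i-p_{i+1}\|\to\|z_i-z_{i+1}\|\qquad\text{as }R\to\infty.$$

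*Proof.* Rescale each vector $Ru+z_i$ to have norm $R$. By Lemma 1 this moves it by $o(1)$. Place the rim at the resulting points and the hub at $0$. Flatten into $X$, and translate the hub to the origin. ∎

### The graph $K_4$

**Proposition 3.** *If $X$ is a normed plane and $K_4$ is $(X,Y)$-flattenable, then $X\cong\ell_\infty^2$.*

*Proof.* By (F2), $P$ contains an equilateral triangle of side $1$. Lemma 2 gives three points of norm $R$ in $X$ whose mutual distances tend to $1$. For large $R$ they lie in an open half-plane bounded by a line through $0$. Name them $a,b,c$ in angular order, so that the ray from $0$ through $b$ meets the segment $[a,c]$ at a point $m$.

Let $\alpha,\beta,\gamma$ be the distances from $m$ to $a,b,c$. Convexity gives $\|m\|\le R$, so
$$\beta=R-\|m\|\le\min(\alpha,\gamma).$$
The three side lengths of the triangle $abc$ give
$$\alpha+\gamma=1+o(1),\qquad \alpha+\beta\ge1-o(1),\qquad \beta+\gamma\ge1-o(1).$$
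Hence $\beta\ge\frac12-o(1)$, and so $\alpha,\beta,\gamma$ all tend to $\frac12$.

Along a suitable sequence $R\to\infty$, the vectors $2(a-m)$ and $2(b-m)$ converge to unit vectors $v$ and $w$. Since $m\in[a,c]$, the vector $2(c-m)$ converges to $-v$. Therefore
$$\|v-w\|=2\lim\|a-b\|=2,\qquad \|v+w\|=2\lim\|b-c\|=2,$$
and (F3) applies. ∎

### The graph $W_4$

**Proposition 4.** *$W_4$ is not $(\ell_\infty^2,Y)$-flattenable.*

*Proof.* Suppose that it is. Applying (F2) twice to a diagonal of length $4$ gives four points in $P$ with cyclically consecutive distances $6,4,3,4$. Lemma 2 gives four points on the boundary of the square $[-R,R]^2$ whose consecutive distances tend to these values.

For large $R$ these points cannot meet two opposite sides of the square. So, after an isometry, they lie in
$$L=\{(x,y):x\ge0,\ y\ge0,\ xy=0\}.$$
If they all lie on one axis, slide them along it until one is at the origin. They now meet both axes, so their coordinates stay bounded as $R\to\infty$. A subsequential limit gives points $p_i=(x_i,y_i)\in L$ with
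$$\|p_1-p_2\|=6,\qquad\|p_2-p_3\|=4,\qquad\|p_3-p_4\|=3,\qquad\|p_4-p_1\|=4.$$

We may exchange the two coordinates, and we may relabel by $(1\,2)(3\,4)$. So assume $x_1=x_2+6$. Then $x_4\ge x_1-4>0$, so $y_1=y_4=0$ and $x_4=x_1\pm4$. Since $x_4\le x_2+4+3$, we get $x_4=x_2+2$. There are two cases.

*Case $y_3=0$.* Here $x_3=x_4\pm3$ and $x_3\le x_2+4$, so $x_3=x_2-1$. Thus $x_2>0$ and $y_2=0$. This gives $\|p_2-p_3\|=1$, a contradiction.

*Case $y_3>0$.* Here $x_3=0$ and $3=\|p_3-p_4\|=\max(x_2+2,y_3)$. As $x_2\le1$ and $y_3\le3$, the equation $\|p_2-p_3\|=4$ forces $y_2=y_3+4$. Hence $x_2=0$, so $y_3=3$ and $y_2=7$. This gives $\|p_1-p_2\|=7$, a contradiction. ∎

### The graph $D$

**Proposition 5.** *$D$ is not $(\ell_\infty^2,Y)$-flattenable.*

*Proof.* First, $P$ contains unit vectors $v,w$ with $\|v\pm w\|<2$. To see this, fix $v$ and move $w$ along the unit circle from $v$ to $-v$. At some point $\|v+w\|=\|v-w\|$. If this common value is $2$, then $P\cong\ell_\infty^2$ by (F3), and we take its standard basis instead.

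Choose positive numbers $\delta$, $R$ and $S>1$, in that order and using Lemma 1 for $R$, so that
$$\|v\pm w\|\le2-\delta,\qquad \|Ru\pm v\|,\ \|Ru\pm w\|<R+\tfrac\delta2,\qquad \delta S>2R+2.$$
Place the vertices of $D$ in $Y$ at
$$a=w,\quad b=v,\quad c=Sv,\quad d=Sw,\quad e=Ru,\quad f=-Ru.$$
Write $\rho_{st}$ for the length of the edge $st$. Then
$$\rho_{ef}=2R,\qquad \rho_{ae},\rho_{af},\rho_{be},\rho_{bf}<R+\tfrac\delta2,$$
$$\rho_{bc}=\rho_{ad}=S-1,\qquad \rho_{ac},\rho_{bd}\ge S-1+\delta,\qquad \rho_{cd}\le(2-\delta)S.$$
The bound on $\rho_{ac}$ follows from $c-a=(S+1)v-(v+w)$, and the bound on $\rho_{bd}$ is symmetric.

Suppose that $t\mapsto(x_t,y_t)$ realises these lengths in $\ell_\infty^2$. After an isometry, $x_e=R$ and $x_f=-R$. The edges between $\{a,b\}$ and $\{e,f\}$ then give
$$|x_a|,|x_b|<\tfrac\delta2,\qquad |y_a-y_b|<2R+\delta.$$
Hence $|x_a-x_c|<\delta+\rho_{bc}\le\rho_{ac}$, so $|y_a-y_c|=\rho_{ac}$. Likewise $|y_b-y_d|=\rho_{bd}$.

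Reflecting if necessary, assume $y_a\le y_b$. If $y_c=y_a-\rho_{ac}$, then $y_b-y_c\ge\rho_{ac}>\rho_{bc}$, which is impossible. So $y_c=y_a+\rho_{ac}$, and likewise $y_d=y_b-\rho_{bd}$. But now
$$y_c-y_d=\rho_{ac}+\rho_{bd}-(y_b-y_a)>2S-2-2R>(2-\delta)S\ge\rho_{cd},$$
a contradiction. ∎

Together with (F1), Propositions 3–5 prove the "only if" statements of the theorem.

## 4. Sufficiency

We use Menger's theorem in its two usual forms [3, §3.3]. In a $k$-connected graph:

- any two sets of $k$ vertices are joined by $k$ disjoint paths, where one-vertex paths are allowed;
- a vertex outside a set of at least $k$ vertices is joined to that set by a *$k$-fan*, that is, by $k$ paths that share only this vertex and meet the set only in their other ends.

**Lemma 6.** *Let $G$ be a 2-connected graph of minimum degree at least $3$ with no $W_4$ minor and no $D$ minor. Then $G=K_4$.*

*Proof.* **Step 1: a 3-connected graph $T$ with no $W_4$ minor is $K_4$.** This is due to Tutte [9]; here is a direct argument.

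Delete a vertex of $T$, take a cycle in what remains, and join the vertex to the cycle by a 3-fan. This gives a subdivision $H$ of $K_4$, with branch vertices $1,2,3,4$.

Suppose that one of its six paths, say the path $Q$ from $1$ to $2$, has an interior vertex. Since $T-\{1,2\}$ is connected, some path joins an interior vertex $m$ of $Q$ to $H-V(Q)$ and has no interior vertex in $H$. Its other end can be contracted along one of the other five paths into $3$ or $4$, say into $3$. This gives a $W_4$ minor with hub $3$ and rim $1,m,2,4$, a contradiction.

So $H=K_4$. If $T$ had a further vertex, a 3-fan from it to $H$ would give $K_5$ minus an edge as a minor, and that graph contains $W_4$. Hence $T=K_4$.

**Step 2: $G$ is 3-connected.** For $A\subseteq V$, let $N(A)$ be the set of vertices outside $A$ with a neighbour in $A$. Call $A$ a *fragment* if $|N(A)|=2$ and $A\cup N(A)\ne V$.

Suppose that deleting two vertices disconnects $G$. Each resulting component is a fragment. Inside two different components, choose inclusion-minimal fragments $A$ and $B$. They are disjoint, and no edge joins them.

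Let $N(A)=\{s,t\}$, and let $T$ be $G[A\cup\{s,t\}]$ with the edge $st$ added if it is absent. By 2-connectivity, every component of $G-V(T)$ is adjacent to both $s$ and $t$. So $T$ is a minor of $G$. By the degree condition, $T$ has at least four vertices.

We claim that $T$ is 3-connected. Suppose that a set $Z$ of at most two vertices disconnects it. Since $st$ is an edge of $T$, some component $C$ of $T-Z$ lies inside $A$. Then $N(C)\subseteq Z$, so $C$ is a fragment by the 2-connectivity of $G$. Minimality gives $C=A$, and hence $Z=\{s,t\}$. But then $T-Z=C$ is connected, a contradiction.

By Step 1, $T=K_4$. Thus $A$ consists of two adjacent vertices, each joined to both vertices of $N(A)$. The same holds for $B$.

Take two disjoint paths from $N(A)$ to $N(B)$. Each meets $N(A)$ only in its first vertex and ends outside $A$, so it avoids $A$. Likewise each avoids $B$. Contracting the two paths gives a $D$ minor, a contradiction.

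So $G$ is 3-connected, and Step 1 gives $G=K_4$. ∎

The next lemma is due to Holsztyński [6] and Witsenhausen [10].

**Lemma 7.** *Every pseudometric $\rho$ on four points can be realised in $\ell_\infty^2$.*

*Proof.* Label the points so that $\rho_{14}+\rho_{23}$ is the largest of the three sums over perfect matchings. Let $ijkl$ be either of the paths $1234$ and $2413$, so that $\rho_{ij}+\rho_{kl}\le\rho_{il}+\rho_{jk}$. Define
$$(h_i,h_j,h_k,h_l)=(\rho_{ij},\ 0,\ \rho_{jk},\ \rho_{jk}-\rho_{kl}).$$
Then $|h_s-h_t|\le\rho_{st}$ for all $s,t$, with equality on the three edges of the path. Indeed, $h_i-h_l\le\rho_{il}$ is the inequality just noted, and all the other bounds follow from the triangle inequality. The two paths cover all six pairs, so the two resulting functions $h$ serve as the two coordinates. ∎

*Proof of the "if" statements.* Let $G$ have none of the minors that the theorem excludes for $X$. Both $W_4$ and $D$ have a $K_4$ minor, so in either case $G$ has no $W_4$ or $D$ minor.

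We show by induction on $|V|$ that, for every pseudometric $\rho$ on $V$, there is a map $p:V\to X$ with $\|p_s-p_t\|=\rho_{st}$ for all $st\in E$. This is trivial for $|V|\le2$. For $|V|\ge3$ there are three cases.

- If $G$ is not 2-connected, it is the union of two smaller graphs sharing at most one vertex. Realise both, and translate one so that they agree on any shared vertex.
- If a vertex $z$ has exactly two neighbours $s,t$, realise the minor $G-z+st$. Then place $z$ by (F2).
- Otherwise $G=K_4$ by Lemma 6. We are then in part 2 of the theorem, and Lemma 7 applies.

Taking $\rho_{st}=\|q_s-q_t\|_Y$ for a given $q:V\to Y$ completes the proof of the theorem. ∎

## References

[1] M. Belk and R. Connelly, Realizability of graphs, *Discrete Comput. Geom.* 37 (2007), 125–137.

[2] S. Dewar, E. Kastis, D. Kitson and W. Sims, Edge-length preserving embeddings of graphs between normed spaces, arXiv:2405.02189 (2024).

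[3] R. Diestel, *Graph Theory*, 5th ed., Springer, 2017.

[4] S. Fiorini, T. Huynh, G. Joret and C. Muller, Unavoidable minors for graphs with large $\ell_p$-dimension, *Discrete Comput. Geom.* 66 (2021), 301–343.

[5] S. Fiorini, T. Huynh, G. Joret and A. Varvitsiotis, The excluded minors for isometric realizability in the plane, *SIAM J. Discrete Math.* 31 (2017), 438–453.

[6] W. Holsztyński, $\mathbb R^n$ as a universal metric space, *Notices Amer. Math. Soc.* 25 (1978).

[7] C. M. Petty, Equilateral sets in Minkowski spaces, *Proc. Amer. Math. Soc.* 29 (1971), 369–374.

[8] S. A. Shkarin, Isometric embedding of finite ultrametric spaces in Banach spaces, *Topology Appl.* 142 (2004), 13–17.

[9] W. T. Tutte, A theory of 3-connected graphs, *Indag. Math.* 23 (1961), 441–455.

[10] H. S. Witsenhausen, Minimum dimension embedding of finite metric spaces, *J. Combin. Theory Ser. A* 42 (1986), 184–199.
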